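# The landscape function on $\mathbb R^d$ by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Gloria and Mayboroda proved that, for a nonnegative Anderson potential $V$, the equation $-\Delta u+\lambda Vu=1$ has a unique square-integrable stationary solution on $\mathbb R^d$, and that this solution has all moments. They also proved that its correlations and the moments of the Green function decay exponentially, at a rate of order $\sqrt\lambda\wedge1$. We give a short proof of all three results, the same in every dimension. It rests on the comparison principle in balls and on independence.

## 1. The theorem

Let $d\ge1$ and $Q=[-\frac12,\frac12)^d$, and write $B(x,r)$ for the open ball. Fix $\varphi\in C_c^\infty(B(0,\frac1{10}))$ with $0\le\varphi\le1$ and $\varphi\not\equiv0$. Let $(\omega_j)_{j\in\mathbb Z^d}$ be i.i.d. random variables in $[0,1]$ with $\mathbb E\omega_0>0$. For $\lambda>0$ put
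$$
V(x)=\sum_{j\in\mathbb Z^d}\omega_j\varphi(x-j),\qquad H=-\Delta+\lambda V,\qquad \kappa=\sqrt\lambda\wedge1 .
$$
For $\eta>0$, let $G_\eta$ be the Green function of $H+\eta$ on $\mathbb R^d$. A random field $v$ is *stationary* if $v(x+k,\omega)=v(x,(\omega_{j+k})_j)$ for all $k\in\mathbb Z^d$.

We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Constants $0<c\le1\le C$ may change from line to line and depend only on $d$, $\varphi$ and the law of $\omega_0$. A constant $C_\lambda$ may also depend on $\lambda$.

**Theorem.** *Let $\lambda>0$.*

**(a)** *The equation $Hu=1$ has a positive stationary solution $u$, almost surely smooth, such that*
$$
\big\|\sup\nolimits_Q u\big\|_p\le Cp^2\kappa^{-2}\qquad\text{for all }p\ge1 .
$$
*It is the only stationary weak solution with $\mathbb E\int_Q|u|<\infty$.*

**(b)** *Let $x,y\in\mathbb R^d$. Let $X$ be one of $u(x)$, $1/u(x)$, $\partial_i\log u(x)$, and let $Y$ be one of $u(y)$, $1/u(y)$, $\partial_k\log u(y)$. Then*
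$$
|\operatorname{Cov}(X,Y)|\le C_\lambda\, e^{-c\kappa|x-y|}.
$$

**(c)** *For all $p\ge1$, $\eta>0$ and $x,y\in\mathbb R^d$,*
$$
\Big\|\int_Q G_\eta(x,y+y')\,dy'\Big\|_p\le Cp^2\kappa^{-2}\,e^{-c\kappa|x-y|/p}.
$$

### Previous work

The landscape function $u$ was introduced on bounded domains by Filoche and Mayboroda [2]. Parts (a), (b) and (c) contain Theorems 1, 2 and 3 of David, Gloria and Mayboroda [1] (arXiv numbering). There the law of $\omega_0$ is assumed nontrivial with $0$ in its support, uniqueness is stated under a second moment condition, and the prefactors in (a) and (c) are written $C_{\lambda,p}$.

As far as I know, [1] contains the only earlier proof. It first establishes (c) by Agmon's method and Harnack's inequality. These are combined with a rank-one perturbation argument for $d\ge3$, and with percolation estimates and Kesten's first-passage percolation bound for $d\le2$. Part (a) is then obtained by regularization, weak compactness and the ergodic theorem. Part (b) uses a covariance inequality of Efron–Stein type.

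For related models, exponential decay of the Green function belongs to the theory of Lyapunov exponents; see Sznitman [9] for Poisson potentials and Zerner [11] for the lattice. The order $\sqrt\lambda$ of the lattice exponents is due to Wang [10]. Kosygina, Mountford and Zerner [5] found the exact asymptotics by estimating truncated local times in slabs of width $\lambda^{-1/2}$, and Rueß [7] adapted their proof to Poisson potentials. Poggi [6] constructed landscape functions on unbounded domains as increasing limits of Dirichlet solutions, assuming an integrability condition on the Green function.

### What is new

The contribution is the proof. We do not estimate the Green function directly, since it has no deterministic bound uniform in $\eta$ when $d\le2$. We estimate the solution $h$ of $Hh=0$ in a ball with boundary value $1$. Because $0\le h\le1$, a bound on its mean controls all its moments. There are two steps.

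1. The mean of $h$ at the centre drops by a fixed factor each time the radius grows by $C/\kappa$ (Section 3).
2. When the radius grows from $r$ to $r+1$, the Dirichlet landscape function grows by at most $(r+1)h$ (Section 4).

Summing these increments shows that $u$ is exponentially close to a local function of the potential. This gives the bounds in (a), (b) and (c) directly, and none of the tools of [1] listed above is needed. The explicit moment bound in (a) and uniqueness under a first moment condition are by-products.

Several ingredients have precedents. The exhaustion by balls appears in [6], and the length scale $\lambda^{-1/2}$ in [5, 7]. Iterating a finite-volume bound to get exponential decay is a classical idea of Hammersley [4] and Simon [8]. The function $\psi$ in Section 3 is the usual corrector of periodic homogenization.

## 2. Two Dirichlet problems

Our main tool is the following form of the maximum principle.

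**Comparison.** *Let $B$ be a ball and $f,g\in C(\overline B)$. If $Hf\le Hg$ in $B$ in the sense of distributions and $f\le g$ on $\partial B$, then $f\le g$ in $B$.*

Indeed, $f-g$ is subharmonic on the open set where it is positive, and it vanishes on the boundary of that set.

We also use these textbook facts [3]: the mean value inequality for subharmonic functions, Schauder solvability of the Dirichlet problem in a ball, smoothness of distributional solutions of $Hf=1$, and the interior gradient estimate
$$
|\nabla f(x)|\le C\sup_{B(x,1)}\big(|f|+|\Delta f|\big). \tag{1}
$$

For $x\in\mathbb R^d$ and $r\ge0$, define continuous functions $u_{x,r}$ and $h_{x,r}$ on $\mathbb R^d$ by
$$
\begin{aligned}
Hu_{x,r}&=1\ \text{ in }B(x,r),&\qquad u_{x,r}&=0\ \text{ outside }B(x,r),\\
Hh_{x,r}&=0\ \text{ in }B(x,r),&\qquad h_{x,r}&=1\ \text{ outside }B(x,r).
\end{aligned}
$$
In particular $u_{x,0}=0$ and $h_{x,0}=1$. One can think of $h_{x,r}$ as the probability that a Brownian particle killed at rate $\lambda V$ leaves the ball alive, although we shall not use this.

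These functions depend only on the finitely many $\omega_j$ whose bumps $\varphi(\cdot-j)$ meet $B(x,r)$. By the Schauder estimates they depend continuously on those variables in $C^2(\overline{B(x,r)})$. Hence, inside the ball, averaging over any of the $\omega_j$ commutes with $\Delta$. Two balls at distance at least $1$ involve disjoint sets of variables.

The function $q(z)=r^2-|z-x|^2$ satisfies $2d\le Hq\le2d+\lambda r^2$ in $B(x,r)$. Comparison therefore gives
$$
0\le h_{x,r}\le1,\qquad \frac{q}{2d+\lambda r^2}\le u_{x,r}\le\frac q{2d}\qquad\text{in }B(x,r). \tag{2}
$$
In particular $\Delta h_{x,r}=\lambda Vh_{x,r}\ge0$, so $h_{x,r}$ is subharmonic in $B(x,r)$. Comparison also shows that $h_{x,r}$ is nonincreasing in $\lambda$, and that
$$
B(z,s)\subset B(x,r)\quad\Longrightarrow\quad u_{z,s}\le u_{x,r}\ \text{ and }\ h_{x,r}\le h_{z,s}. \tag{3}
$$

Finally put $\rho=\sqrt d$, so that $B(x,\rho)$ contains both $B(x,1)$ and $x+Q$.

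## 3. Exponential decay of $h$

**Lemma 1.** *For all $x\in\mathbb R^d$, $r\ge0$ and $p\ge1$,*
$$
\Big\|\sup_{B(x,\rho)}h_{x,r}\Big\|_p\le Ce^{-c\kappa r/p}.
$$

*Proof.* The function $\mathbb EV$ is smooth and periodic, with mean $m=\mathbb E\omega_0\int\varphi\in(0,1]$. By Fourier series there is a smooth periodic function $\psi$ with
$$
\Delta\psi=\mathbb EV-m .
$$
After adding a constant, we have $0\le\psi\le M$ for some $M\ge1$. Put $\lambda_0=m/(4M)$. Since $h_{x,r}$ is nonincreasing in $\lambda$ and $\sqrt{\lambda\wedge\lambda_0}\ge\sqrt{\lambda_0}\,\kappa$, we may assume that $\lambda\le\lambda_0$. Set
$$
L=\sqrt{d/\lambda}\ge1,\qquad \theta=1-\frac m8,\qquad a(r)=\sup_{x\in\mathbb R^d}\mathbb E\,h_{x,r}(x).
$$

*Step 1: $a(L)\le\theta$.* We work in $B(x,L)$, with $h=h_{x,L}$ and $q(z)=L^2-|z-x|^2$. Since $H(1-h)=\lambda V\le\lambda$, comparison and (2) give
$$
1-h\le\lambda u_{x,L}\le\frac{\lambda L^2}{2d}=\frac12 .
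$$
Hence $\Delta\mathbb Eh=\lambda\,\mathbb E[Vh]\ge\frac\lambda2\mathbb EV$. It follows that
$$
\mathbb Eh+\frac\lambda2\Big(\frac{m}{2d}\,q-\psi\Big)
$$
is subharmonic. This function is at most $1$ on the boundary, and so also at the centre. Therefore
$$
\mathbb Eh(x)\le1-\frac m4+\frac{\lambda M}2\le\theta .
$$

*Step 2: $a(r+3L)\le\theta\,a(r)$ for all $r\ge0$.* Freeze the variables whose bumps meet $B(x,r)$, and let $\bar h$ be the average of $h_{x,r+3L}$ over all the other variables. Then $\bar h$ is subharmonic in $B(x,r+3L)$. It also solves $H\bar h=0$ in $B(x,r)$, because the potential there is frozen.

Let $|z-x|=r+2L$. The ball $B(z,L)$ lies in $B(x,r+3L)$. It is at distance at least $L\ge1$ from $B(x,r)$, so it involves no frozen variable. By (3) and Step 1,
$$
\bar h(z)\le\mathbb E\,h_{z,L}(z)\le\theta .
$$
Since $\bar h$ is subharmonic, $\bar h\le\theta$ throughout $B(x,r+2L)$. Comparison in $B(x,r)$ now gives $\bar h(x)\le\theta\,h_{x,r}(x)$. Averaging over the frozen variables proves the claim.

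*Step 3: conclusion.* By Step 2 and $a\le1$,
$$
a(r)\le\theta^{\lfloor r/(3L)\rfloor}\le Ce^{-c\kappa r}.
$$
Let $S=\sup_{B(x,\rho)}h_{x,r}$. For $r\ge2\rho$, the mean value inequality and (3) give
$$
\mathbb ES\le C\int_{B(x,2\rho)}\mathbb E\,h_{x,r}(z)\,dz\le C\,a(r-2\rho)\le Ce^{-c\kappa r}.
$$
For $r<2\rho$ the final bound follows from $S\le1$. Since $0\le S\le1$, we have $\mathbb ES^p\le\mathbb ES$, and the lemma follows. ∎

## 4. Local approximation of $u$

Define $u$ as the pointwise supremum of the functions $u_{x,r}$ over all balls. This field is stationary by construction. By (3), $u_{x,r}\uparrow u$ as $r\to\infty$ for every centre $x$. Letting $r\to\infty$ in (2) gives $u\ge1/\lambda$. Put
$$
D_{x,r}=\sup_{B(x,\rho)}(u-u_{x,r}).
$$

**Lemma 2.** *Almost surely, $u$ is smooth and $Hu=1$ on $\mathbb R^d$. For all $x\in\mathbb R^d$, $r\ge0$ and $p\ge1$,*
$$
\|D_{x,r}\|_p\le Cp^2\kappa^{-2}e^{-c\kappa r/p}. \tag{4}
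$$

*Proof.* We claim that
$$
0\le u_{x,r+1}-u_{x,r}\le(r+1)\,h_{x,r}\qquad\text{on }\mathbb R^d. \tag{5}
$$
Outside $B(x,r)$ we have $u_{x,r}=0$ and $h_{x,r}=1$, while (2) gives $u_{x,r+1}\le(2r+1)/(2d)\le r+1$. So (5) holds there. Inside $B(x,r)$, both $u_{x,r+1}-u_{x,r}$ and $h_{x,r}$ are annihilated by $H$, so (5) follows by comparison.

Summing (5) over the radii $r,r+1,r+2,\dots$ gives
$$
D_{x,r}\le\sum_{n\ge0}(r+n+1)\sup_{B(x,\rho)}h_{x,r+n}.
$$
Let $\beta=c\kappa/p\le1$ be the rate in Lemma 1. By Minkowski's inequality, the $L^p$ norm of this series is at most
$$
C\sum_{n\ge0}(r+n+1)e^{-\beta(r+n)}\le\frac C\beta\sum_{n\ge0}e^{-\beta(r+n)/2}\le\frac C{\beta^2}\,e^{-\beta r/2}.
$$
This proves (4).

In particular the series is almost surely finite. So, almost surely, $u_{x,n}\to u$ uniformly on $B(x,\rho)$ for every $x\in\mathbb Q^d$. Thus $u$ is continuous and solves $Hu=1$ in the sense of distributions, and it is therefore smooth. ∎

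## 5. Proof of the theorem

### (a) Existence, moments and uniqueness

Lemma 2 gives existence. Since $\sup_Qu\le D_{0,0}$, it also gives the moment bound.

Let $v$ be another stationary weak solution with $\mathbb E\int_Q|v|<\infty$. Then $w=u-v$ is smooth and $Hw=0$. The function $|w|$ is subharmonic, because $\Delta|w|=\lambda V|w|\ge0$ wherever $w\ne0$. Fix $x$ and put $S_r=\sup_{B(x,r)}|w|$. By the mean value inequality and stationarity,
$$
\mathbb ES_r\le C\,\mathbb E\int_{B(x,r+1)}|w|=O(r^d)\qquad(r\to\infty).
$$
Comparison gives $|w(x)|\le S_r\,h_{x,r}(x)$. By the Cauchy–Schwarz inequality and Lemma 1,
$$
\mathbb E|w(x)|^{1/2}\le(\mathbb ES_r)^{1/2}\big(\mathbb E\,h_{x,r}(x)\big)^{1/2}\longrightarrow0\qquad(r\to\infty).
$$
So almost surely $w$ vanishes on $\mathbb Q^d$, and hence everywhere. ∎

### (b) Correlations

Let $r\ge1$ and $v=u_{x,r}$. Let $X_r$ be defined like $X$, with $v$ in place of $u$. By (2),
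$$
u(x)\ge v(x)\ge\frac1{2d+\lambda}.
$$
In $B(x,1)$ we have $\Delta u=\lambda Vu-1$ and $\Delta(u-v)=\lambda V(u-v)$. So (1) gives
$$
|\nabla u(x)|\le C_\lambda(1+D_{x,0}),\qquad|\nabla(u-v)(x)|\le C_\lambda D_{x,r}.
$$
Using the identities
$$
\frac1u-\frac1v=-\frac{u-v}{uv},\qquad
\frac{\nabla u}u-\frac{\nabla v}v=\frac{\nabla(u-v)}v-\frac{(u-v)\nabla u}{uv},
$$
we obtain, for each choice of $X$,
$$
|X|\le C_\lambda(1+D_{x,0}),\qquad|X-X_r|\le C_\lambda(1+D_{x,0})\,D_{x,r}.
$$
The Cauchy–Schwarz inequality and (4) with $p=4$ now give
$$
\|X\|_2+\|X_r\|_2\le C_\lambda,\qquad\|X-X_r\|_2\le C_\lambda e^{-c\kappa r}. \tag{6}
$$
The same bounds hold for $Y$ and its approximation $Y_r$, defined from $u_{y,r}$.

If $|x-y|<3$, the claim follows from $|\operatorname{Cov}(X,Y)|\le\|X\|_2\|Y\|_2$. Otherwise take $r=|x-y|/3$. The balls $B(x,r)$ and $B(y,r)$ are at distance $r\ge1$, so $X_r$ and $Y_r$ are independent. Hence
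$$
\operatorname{Cov}(X,Y)=\operatorname{Cov}(X-X_r,Y)+\operatorname{Cov}(X_r,Y-Y_r).
$$
By (6), both terms are at most $C_\lambda e^{-c\kappa|x-y|}$ in absolute value. ∎

### (c) The Green function

The function
$$
g=\int_QG_\eta(\cdot,y+y')\,dy'=(H+\eta)^{-1}\mathbf 1_{y+Q}
$$
is continuous and nonnegative. It tends to $0$ at infinity, because $G_\eta$ is dominated by the Green function of $-\Delta+\eta$. We have $Hg\le\mathbf 1_{y+Q}\le Hu$, and $g\le1/\lambda\le u$ on all large spheres. By comparison, $g\le u$ on $\mathbb R^d$.

Let $r=\operatorname{dist}(x,y+Q)\ge|x-y|-\rho$. In $B(x,r)$ we have $Hg\le0=H(u-u_{x,r})$, and outside this ball $g\le u=u-u_{x,r}$. By comparison again,
$$
g(x)\le(u-u_{x,r})(x)\le D_{x,r}. \tag{7}
$$
Now (c) follows from (4). This completes the proof of the theorem. ∎

## 6. Complements

This section is not needed for the theorem. It recovers the additional information found in the remarks and proofs of [1].

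**The limit $\eta\downarrow0$ and almost sure decay.** The right side of (7) does not depend on $\eta$, so (c) also holds for the increasing limit $G_0=\lim_{\eta\downarrow0}G_\eta$. By (4) with $p=1$, the variable $K_x=\sum_{n\ge0}e^{c\kappa n}D_{x,n}$ has finite mean if $c$ is small enough. Since $D_{x,r}$ is nonincreasing in $r$, (7) gives almost surely
$$
\int_QG_\eta(x,y+y')\,dy'\le CK_x\,e^{-c\kappa|x-y|}\qquad\text{for all }y\in\mathbb R^d,\ \eta\ge0 .
$$

**Smaller prefactors.** *In (c), the factor $p^2\kappa^{-2}$ can be replaced by*
$$
1\quad(d\ge3),\qquad\log(2+p/\kappa)\quad(d=2),\qquad\min\{p/\kappa,\ p+\lambda^{-1}\}\quad(d=1).
$$

*Proof.* Keep $g$ and $r$ from the proof of (c). Comparison gives $g(x)\le h_{x,r}(x)\sup g$. By Lemma 1 and the Cauchy–Schwarz inequality, it suffices to bound $\|\sup g\|_{2p}$. Since $g$ is subharmonic outside $y+\overline Q$ and vanishes at infinity, $\sup g=\sup_{y+Q}g$.

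Let $g_n$ be the continuous function that solves $(H+\eta)g_n=\mathbf 1_{y+Q}$ in $B(y,n)$ and vanishes outside. Then $g_0=0$, and $g_n\uparrow g$ by comparison. Comparing with the radial solution of $-\Delta t=\mathbf 1_{B(y,\rho)}$ that vanishes on $\partial B(y,n)$ gives
$$
g_n(z)\le\frac1d\int_{|z-y|}^n(s\wedge\rho)^d\,s^{1-d}\,ds\qquad\text{for }z\in B(y,n).
$$
Also $H(g_{n+1}-g_n)\le0$ in $B(y,n)$. The argument for (5) therefore gives $g_{n+1}-g_n\le C(n+1)^{1-d}h_{y,n}$. Summing and applying Lemma 1,
$$
\|\sup g\|_{2p}\le C\sum_{n\ge0}(n+1)^{1-d}e^{-c\kappa n/p}.
$$
This is at most $C$ for $d\ge3$, at most $C\log(2+p/\kappa)$ for $d=2$, and at most $Cp/\kappa$ for $d=1$.

For the other bound in dimension one we integrate the equation, as in [1]. This gives $\int(\lambda V+\eta)g=1$, so $g''$ is a difference of two probability densities and $|g'|\le1$. Let $j\ge y$ be the first integer with $\omega_j\ge\mathbb E\omega_0$. Then $g\le1/(\lambda m)$ somewhere on the $j$-th bump, so $\sup g\le1/(\lambda m)+(j-y)+1$. Since $j-y$ has geometric tails, $\|\sup g\|_{2p}\le C(p+\lambda^{-1})$. ∎

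## References

[1] G. David, A. Gloria, S. Mayboroda, *The landscape function on $\mathbb R^d$*, Ann. Fac. Sci. Toulouse Math. (6) **34** (2025), 315–337; arXiv:2307.11182.

[2] M. Filoche, S. Mayboroda, *Universal mechanism for Anderson and weak localization*, Proc. Natl. Acad. Sci. USA **109** (2012), 14761–14766.

[3] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[4] J. M. Hammersley, *Percolation processes: lower bounds for the critical probability*, Ann. Math. Statist. **28** (1957), 790–795.

[5] E. Kosygina, T. S. Mountford, M. P. W. Zerner, *Lyapunov exponents of Green's functions for random potentials tending to zero*, Probab. Theory Related Fields **150** (2011), 43–59; arXiv:0903.4928.

[6] B. Poggi, *Applications of the landscape function for Schrödinger operators with singular potentials and irregular magnetic fields*, Adv. Math. **445** (2024), 109665; arXiv:2107.14103.

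[7] J. Rueß, *Lyapunov exponents of Brownian motion: decay rates for scaled Poissonian potentials and bounds*, arXiv:1101.3404.

[8] B. Simon, *Correlation inequalities and the decay of correlations in ferromagnets*, Comm. Math. Phys. **77** (1980), 111–126.

[9] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*, Springer, 1998.

[10] W.-M. Wang, *Mean field upper and lower bounds on Lyapunov exponents*, Amer. J. Math. **124** (2002), 851–878.

[11] M. P. W. Zerner, *Directional decay of the Green's function for a random nonnegative potential on $\mathbb Z^d$*, Ann. Appl. Probab. **8** (1998), 246–280.
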